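\documentclass[reqno]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand\RR{\mathbb R}
\newcommand\goe{\mathfrak g}
\newcommand\zoe{\mathfrak z}
\newcommand\cF{\mathcal F}
\newcommand\cC{\mathcal C}
\newcommand\cR{\mathcal R}
\newcommand\cU{\mathcal U}
\newcommand\vph{\varphi}
\newcommand\vep{\varepsilon}
\renewcommand\div{\operatorname{div}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\newcommand\grad{\operatorname{grad}}
\newcommand\curl{\operatorname{curl}}
\newcommand\ric{\operatorname{ric}}
\newcommand\tr{\operatorname{tr}}
\newcommand\id{\operatorname{id}}
\newcommand\dist{\operatorname{dist}}
\newcommand\supp{\operatorname{supp}}
\newcommand\Fl{\operatorname{Fl}}
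\newcommand\Log{\operatorname{Log}}
\newcommand\Isom{\operatorname{Isom}}

\begin{document}

\title{Isometries of groups of volume preserving diffeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all distance preserving bijections between groups of volume
preserving diffeomorphisms of closed Riemannian manifolds, equipped with
Arnold's $L^2$-metric. No smoothness and no compatibility with the group
structure is assumed. Every such map is composed of a right translation,
a conjugation by an isometry of the underlying manifolds, and an
orthogonal transformation of the mean displacement of the fluid along
parallel vector fields. In particular the group, as a metric space,
determines the Riemannian manifold. So does its curvature tensor at a
single point.
\end{abstract}
\maketitle

\section{Introduction}

The motions of an ideal fluid filling a closed Riemannian manifold $M$
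are the geodesics of a right invariant metric on the group of volume
preserving diffeomorphisms \cite{A}. Much is known about the curvature
and the distance of this metric, see \cite{AK}. This paper deals with two
basic questions: does the geometry of the group determine $M$, and what
are its isometries? Right translations are isometries, and so are
conjugations by isometries of $M$. In their survey of open problems,
Khesin, Misio\l ek and Shnirelman point out that the geodesic symmetry is
not an isometry \cite[Section~5.3]{KMS}. As far as we know, both questions
have otherwise remained open, even for smooth isometries and even for
surfaces.

We answer them in every dimension $n\geq2$. The curvature tensor at the
identity determines $M$ up to isometry, see Theorem~\ref{thm_curv}.
If $M$ has no parallel vector field other than zero, the maps just
mentioned generate all distance preserving bijections of the group.
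Otherwise there is one more family of local isometries, which on a flat
torus contains global ones, see Definition~\ref{def_mass} and
Theorem~\ref{thm_dist}.

The abstract group is known to determine $M$ as a manifold with volume
form up to a constant \cite{Ba}, but it does not see the metric. The
results closest to ours concern other infinite dimensional spaces:
Wasserstein spaces \cite{Kl,BK,SR}, spaces of $L^2$-maps into a manifold
\cite{L1}, and the space of Riemannian metrics \cite{L2}. Our additional
isometries resemble those found by Kloeckner \cite{Kl} over Euclidean
space. In these spaces one can work with Dirac masses, or change a map
freely on a measurable subset. Neither is possible for an incompressible
fluid, whose distance depends on the nonlocal pressure.

Our starting point is an idea of Haller, Teichmann and Vizman \cite{HTV}.
Concentrated, rapidly varying divergence free fields detect a symmetric
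$2$-tensor pointwise, so that a quadratic integral identity becomes a
local one, up to Killing fields. They apply this to the geodesic equation.
We apply it to both arguments of the curvature. In the first argument it
produces a compact convex set whose extreme points are the orthonormal
pairs of tangent lines of $M$. In the second it recovers the points of
$M$, and then the metric. Oscillating test fields have been used for the
curvature and the index form before \cite{Ro,Pr}. The passage from distances to curvature
follows the scheme of Myers and Steenrod \cite{MS}, with Baire's theorem
and right invariance taking the place of local compactness.

Throughout, $M$ and $N$ are closed, connected, oriented Riemannian
manifolds of dimension at least two. We write $n=\dim M$, $\mu$ for the
volume form, $R$ for the curvature tensor, and $\Delta=\div\grad$. Let
$\goe=\goe_M$ be the space of smooth divergence free vector fields, with
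$L^2$-product $\langle\cdot,\cdot\rangle$ and norm $\|\cdot\|$. The
pointwise product of tangent vectors is written with a dot. Let $P$ be the
orthogonal projection of all vector fields onto $\goe$ and $Q=1-P$. Let
$\zoe=\zoe_M\subseteq\goe$ be the finite dimensional space of parallel
fields and $\pi:\goe\to\zoe$ the orthogonal projection.

Let $G=G_M$ consist of the end points of smooth paths of volume preserving
diffeomorphisms starting at $\id$. A path $\vph_t$ in $G$ has velocity
$u_t=\dot\vph_t\circ\vph_t^{-1}\in\goe$, length $\int\|u_t\|dt$ and energy
$\frac12\int\|u_t\|^2dt$. The infimum of the lengths of piecewise smooth
paths joining two points is the right invariant distance $\dist$. If $M$
is embedded isometrically in some $\RR^k$, then
\begin{equation}\label{eq_l2}
\|\vph-\psi\|_{L^2(M,\RR^k)}\leq\dist(\vph,\psi).
\end{equation}
Topological notions on $G$ and $\goe$ refer to the $C^\infty$-topology
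unless $\dist$ is mentioned.

We use the following results of Ebin and Marsden \cite{EM}. For integers
$s>n/2+2$ the Sobolev completion $G^s$ is a Hilbert manifold and a
topological group. The $L^2$-metric on it is smooth and has a smooth right
invariant Levi-Civita connection. Along a path with velocity $u$, the
covariant derivative of $v_t\circ\vph_t$ is
$(\partial_tv+P\nabla_uv)\circ\vph_t$. Geodesics with smooth initial data
are smooth. We write $\exp$ for the Riemannian exponential map at $\id$,
$\cR$ for the curvature tensor, and $K(u,v)=\langle\cR(u,v)v,u\rangle$ for
$u,v\in\goe$. One has $Q\nabla_uv=Q\nabla_vu$, and the Gauss equation
\cite{Mi} gives
\begin{equation}\label{eq_gauss}
K(u,v)=\int_MR(u,v)v\cdot u\,\mu
+\langle Q\nabla_uu,Q\nabla_vv\rangle-\|Q\nabla_uv\|^2.
\end{equation}
The pressure $p_v$ of $v$ is defined by $\grad p_v=-Q\nabla_vv$. Thus
\begin{gather}
\Delta p_v=-\div\div(v\otimes v)=-\tr\big((\nabla v)^2\big)-\ric(v,v),
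\label{eq_press}\\
\langle Q\nabla_uu,Q\nabla_vv\rangle=\int_M\nabla^2p_v(u,u)\,\mu.
\label{eq_hess}
\end{gather}
For the standard facts on pseudodifferential operators used below see
\cite{Ta}.

\section{Statement and proof of the results}

We first classify the linear isometries which preserve the curvature, and
afterwards the bijections which preserve the distance.

Let $\theta$ be a real function and $a$ a real vector field on $M$ with
$d\theta(a)=0$ and $d\theta\neq0$ on $\supp a$. The bivector field
$\beta=|d\theta|^{-2}\grad\theta\wedge a$ satisfies $i_{d\theta}\beta=a$.
For $\lambda\to\infty$ we call
$$
v_\lambda=\frac1{i\lambda}\div\big(e^{i\lambda\theta}\beta\big)
=e^{i\lambda\theta}\big(a+\lambda^{-1}a_1\big)
$$
the wave with phase $\theta$ and amplitude $a$. It is divergence free, is
supported in $\supp a$, and tends to zero weakly. At a given point,
$d\theta\neq0$ and $a\in\ker d\theta$ can be prescribed, with $\supp a$
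arbitrarily small. For a real quadratic form $q$ we put
$q(v_\lambda)=q(\Re v_\lambda)+q(\Im v_\lambda)$.

A quadratic form has finite rank if the kernel of its bilinear form has
finite codimension. This holds as soon as the form vanishes on a subspace
of finite codimension. The following is a version of
\cite[Lemma~4]{HTV}.

\begin{lemma}\label{lem_detect}
Let $S$ be a smooth symmetric $2$-tensor field on an open set
$U\subseteq M$. If the form $u\mapsto\int S(u,u)\mu$ has finite rank on
the fields $u\in\goe$ with compact support in $U$, then $S=0$.
\end{lemma}

\begin{proof}
On a wave the form tends to $\int S(a,a)\mu$. Hence every ball on which
$S$ has no zero supports a field on which the form is nonzero. If $S\neq0$
there are infinitely many disjoint such balls. The corresponding fields
are mutually orthogonal for the form, so its rank is infinite.
\end{proof}

\begin{definition}
Let $\cF=\cF_M$ be the compact connected manifold of triples
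$z=(x,\pm\xi,\pm b)$, where $\xi,b\in T_xM$ are orthonormal, and let
$\cF_x$ be its fiber over $x$, which is connected too. For $z\in\cF$
define a quadratic form on $\goe$ by
$$
q_z(v)=R(b,v)v\cdot b+\nabla^2p_v(b,b)-(\nabla_bv\cdot\xi)^2.
$$
Let $\cC_M$ be the set of all forms $\int q_z\,d\nu(z)$, where $\nu$ is a
probability measure on $\cF$. It is convex, and compact for the topology
of pointwise convergence.
\end{definition}

\begin{lemma}\label{lem_symbol}
For finitely many $c_k\in\RR$ and $v_k\in\goe$ one has
$$
\max_{z\in\cF}\sum_kc_kq_z(v_k)
=\sup\,\limsup_{j\to\infty}\sum_kc_kK(u_j,v_k),
$$
the supremum being taken over all sequences $u_j\in\goe$ with $\|u_j\|=1$
which tend to zero weakly in $L^2$.
\end{lemma}

\begin{proof}
The operators $P$ and $Q$ are pseudodifferential of order zero. Their
principal symbols are the projections onto $\xi^\perp$ and $\RR\xi$. By
\eqref{eq_gauss} and \eqref{eq_hess},
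$\sum c_kK(u,v_k)=\langle\mathsf Au,u\rangle$ for a self-adjoint operator
$\mathsf A$ of order zero. Its principal symbol at $(x,\xi)$ is real
symmetric, and its value on a unit vector $b\perp\xi$ is
$\sum c_kq_z(v_k)$. If $c$ denotes the maximum, then $P(c-\mathsf A)P$ has
nonnegative principal symbol, so it is nonnegative modulo a compact
operator. This gives $\geq$. For $\leq$ take normalized real parts of
waves which are supported near $x$ and have $\grad\theta=\xi$ and $a=b$
at $x$.
\end{proof}

\begin{lemma}\label{lem_extreme}
The map $z\mapsto q_z$ is a homeomorphism from $\cF$ onto the set of
extreme points of $\cC_M$.
\end{lemma}

\begin{proof}
For a wave, $\Re(v_\lambda\otimes\bar v_\lambda)$ is bounded in
$C^\infty$. By \eqref{eq_press} so is the differential of
$p_{\Re v_\lambda}+p_{\Im v_\lambda}$. Therefore
$$
-\lambda^{-2}q_z(v_\lambda)\to d\theta(b)^2(a\cdot\xi)^2
\qquad\text{uniformly in $z$.}
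$$
Given $z_0=(x_0,\pm\xi_0,\pm b_0)$, choose the wave such that
$\grad\theta=b_0$ and $a=\xi_0$ at $x_0$, and $|d\theta||a|<1$ elsewhere.
Then the limit equals $1$ at $z_0$ and is smaller at all other points of
$\cF$. So $q_{z_0}=\int q_z\,d\nu$ forces $\nu=\delta_{z_0}$. Thus the
$q_z$ are distinct and extreme. By Milman's theorem there are no other
extreme points. Finally, $z\mapsto q_z$ is continuous and $\cF$ is
compact.
\end{proof}

Let $\mathcal G(x,y)$ be the Green function of $\Delta$. For a trace free
symmetric tensor $\Sigma$ at $x$, let $\Gamma_{x,\Sigma}(y)$ be the
contraction of $\Sigma$ with $\nabla_x^2\mathcal G(x,y)$. This function is
harmonic on $M\setminus\{x\}$. In normal coordinates centered at $x$,
\begin{equation}\label{eq_green}
\Gamma_{x,\Sigma}(y)=c_n\Sigma(y,y)|y|^{-n-2}+o(|y|^{-n}),
\qquad c_n\neq0,
\end{equation}
and this expansion may be differentiated.

\begin{lemma}\label{lem_rank}
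Let $z_k=(x_k,\pm\xi_k,\pm b_k)$ be finitely many points of $\cF$. The
form $\sum c_kq_{z_k}$ has finite rank if and only if, for every $x\in M$,
the tensor $\sum_{x_k=x}c_k\,b_k\otimes b_k$ is a multiple of the
identity.
\end{lemma}

\begin{proof}
Let $\Sigma_x$ be the trace free part of this tensor. A form which depends
only on the $1$-jet of $v$ at a point has finite rank, and by
\eqref{eq_press} this applies to $\Delta p_v(x)$. So, modulo forms of
finite rank, $\sum c_kq_{z_k}(v)$ is the sum over $x$ of the contractions
of $\Sigma_x$ with $\nabla^2p_v(x)$. This proves one implication.

If $v$ vanishes near the points $x_k$, that sum equals
$-\int\nabla^2\Gamma(v,v)\mu$, where $\Gamma=\sum_x\Gamma_{x,\Sigma_x}$.
If the rank is finite, Lemma~\ref{lem_detect} gives $\nabla^2\Gamma=0$
away from the $x_k$. Then $|d\Gamma|$ is constant there and $\Gamma$ is
bounded. By \eqref{eq_green} all $\Sigma_x$ vanish.
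\end{proof}

\begin{theorem}\label{thm_curv}
For a linear bijection $T:\goe_M\to\goe_N$ the following are equivalent:
\begin{enumerate}
\item\label{curv_i}
$\|Tu\|=\|u\|$ and $K(Tu,Tv)=K(u,v)$ for all $u,v\in\goe_M$.
\item\label{curv_ii}
There are an isometry $\iota:M\to N$, an orthogonal map $A$ of $\zoe_M$
and a sign $\vep$ such that $T=\vep\,\iota_*\circ(1-\pi+A\pi)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_curv}]
A parallel field $Y$ satisfies $R(\cdot,\cdot)Y=0$ and
$Q\nabla_Yu=Q\nabla_uY=0$. By \eqref{eq_gauss}, $K(u,v)$ does not change
when parallel fields are added to $u$ and $v$. This gives
$(\ref{curv_ii})\Rightarrow(\ref{curv_i})$. Now assume (\ref{curv_i}).

\emph{Step 1: $T$ induces a homeomorphism $\phi:M\to N$.}
The map $T$ extends to a unitary map of the $L^2$-completions, so it
preserves the right hand side in Lemma~\ref{lem_symbol}. The left hand
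side is the support function of $\cC_M$. By the Hahn--Banach theorem,
$q\mapsto q\circ T$ maps $\cC_N$ onto $\cC_M$.
Lemma~\ref{lem_extreme} yields a homeomorphism $\kappa:\cF_M\to\cF_N$ with
\begin{equation}\label{eq_kappa}
q_{\kappa(z)}(Tv)=q_z(v).
\end{equation}
The forms $q_z$, $z\in\cF_x$, span a finite dimensional space. By
Lemma~\ref{lem_rank}, forms $q_{z'}$ lying over distinct points of $N$ are
linearly independent. Hence $\kappa(\cF_x)$ lies over finitely many
points, and being connected it lies over a single point $\phi(x)$. The
same applies to $\kappa^{-1}$. So $\kappa$ maps fibers onto fibers and
$\phi$ is a homeomorphism. In particular $\dim N=n$.

\emph{Step 2: $T$ acts pointwise on first derivatives.}
Put $Dv=\nabla v$ if $n\geq3$, and let $Dv$ be the symmetric part of
$\nabla v$ if $n=2$. Accordingly, for a vector $a$ and a covector $\eta$,
let $[a\otimes\eta]$ be $a\otimes\eta$ or its symmetric part. For
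$v\in\goe$, $Dv$ is a section of the bundle $\mathcal E$ of trace free,
respectively trace free symmetric, endomorphisms. Its fibers are spanned
by the $[a\otimes\eta]$ with $\eta(a)=0$. In coordinates in which $\mu$ is
the standard volume form, every divergence free polynomial field agrees
near the origin with an element of $\goe$. So $v\mapsto Dv(x)$ maps $\goe$
onto $\mathcal E_x$.

Let $n\geq3$ and $B=\nabla v(x)$. By Lemma~\ref{lem_rank}, for
$z,z'\in\cF_x$ the difference $q_{z'}-q_z$ has finite rank exactly if
$b'=\pm b$. Its value at $v$ is then $(Bb\cdot\xi)^2-(Bb\cdot\xi')^2$.
Since $\xi'$ can be taken orthogonal to both $b$ and $Bb$, the maximum
over all such pairs is
$$
|Dv(x)|_*^2:=\max\{(Bb\cdot\xi)^2:\text{$b,\xi$ orthonormal}\}.
$$
Let $n=2$ and $S=Dv(x)$. Now $q_z+q_{z'}$ has finite rank exactly if
$b'\perp b$. In the basis $b,b'$, by \eqref{eq_press},
$$
q_z(v)+q_{z'}(v)=-\tr(B^2)-B_{12}^2-B_{21}^2=-|S|^2-2S_{12}^2.
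$$
The maximum over all such pairs is $-|S|^2$, and we put
$|S|_*^2:=2|S|^2$.

In both cases $|\cdot|_*$ is a norm on $\mathcal E_x$, and
$|[a\otimes\eta]|_*=|a||\eta|$ whenever $\eta(a)=0$. By \eqref{eq_kappa}
we have $|DTv(\phi(x))|_*=|Dv(x)|_*$. Hence there are linear isomorphisms
$L_x:\mathcal E_x\to\mathcal E_{\phi(x)}$ which preserve $|\cdot|_*$ and
satisfy
\begin{equation}\label{eq_local}
DTv(\phi(x))=L_xDv(x).
\end{equation}

Choose $v_i\in\goe_M$ such that the $Dv_i$ form a frame near $x_0$. Then
the $DTv_i$ form a frame near $\phi(x_0)$. For any $v\in\goe_M$ write
$Dv=\sum f_iDv_i$ and $DTv=\sum f_i'DTv_i$. The coefficients are smooth,
and $f_i=f_i'\circ\phi$ by \eqref{eq_local}. In coordinates $y$ as above,
centered at $\phi(x_0)$, we may take $Tv=\eta(y)^2a$ near the origin,
where $\eta(a)=0$. Then the $df_i'$ at the origin are multiples of $\eta$,
not all zero. Since $\eta$ is arbitrary, the functions $f_i'$ include a
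coordinate system, and $\phi$ is smooth. By symmetry it is a
diffeomorphism, and $L$ is smooth as well.

\emph{Step 3: $\phi$ is an isometry and $L=\pm\phi_*$.}
Let $v_\lambda$ be a wave, $w_\lambda=Tv_\lambda$ and
$\theta'=\theta\circ\phi^{-1}$. By \eqref{eq_local},
$$
Dw_\lambda=e^{i\lambda\theta'}
\big(i\lambda\,(L[a\otimes d\theta])\circ\phi^{-1}+O(1)\big),
$$
where $O(1)$ is bounded in $C^\infty$ and supported in $\phi(\supp a)$.
The operator $D$ has injective symbol, so it has a left parametrix of
order $-1$. Apply it, and use the expansion of a pseudodifferential
operator on oscillating sections. Since $w_\lambda\to0$ weakly, we get
$$
w_\lambda=e^{i\lambda\theta'}\big(a'+O(\lambda^{-1})\big)+r_\lambda
$$
for a smooth field $a'$, where $O(\lambda^{-1})$ is meant in $C^\infty$
and $r_\lambda\to0$ in $C^\infty$. Applying $D$ again and comparing, we
find at corresponding points
\begin{equation}\label{eq_amp}
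[a'\otimes d\theta']=L[a\otimes d\theta],\qquad d\theta'(a')=0,\qquad
|a'||d\theta'|=|a||d\theta|.
\end{equation}
In particular $a'$ is real and depends pointwise on $a$ and $d\theta$.
From $\|w_\lambda\|=\|v_\lambda\|$ we get $\|a'\|=\|a\|$. As $a$ may be
multiplied by any function, $j|a'|^2=|a|^2$, where $j>0$ is the Jacobian
of $\phi$. Hence $|d\theta'|^2=j|d\theta|^2$ for every covector $d\theta$.
Taking determinants gives $j^{-2}=j^n$. So $j=1$ and $\phi$ is an
isometry.

Replacing $T$ by $\phi_*^{-1}T$ we may assume $N=M$ and $\phi=\id$. Then
\eqref{eq_amp} says that $L[a\otimes\eta]=[a'\otimes\eta]$ with
$\eta(a')=0$ and $|a'|=|a|$, whenever $\eta\neq0$ and $\eta(a)=0$. If
$n=2$ this means $a'=\pm a$. If $n\geq3$, fix $a\neq0$. The map
$\eta\mapsto a'\otimes\eta$ is linear on the annihilator of $a$, which has
dimension at least two. So $a'$ does not depend on $\eta$. It is then
annihilated by all these $\eta$, and again $a'=\pm a$. The sign is
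constant since $\cF$ is connected. Replacing $T$ by $-T$ if necessary, we
arrive at
$$
D(Tv-v)=0\qquad\text{for all $v\in\goe$.}
$$

\emph{Step 4: $Tv-v$ is parallel.}
For $n\geq3$ this has just been shown. For $n=2$ we only know that $Tv-v$
is a Killing field. So $T$ preserves the finite dimensional space of
Killing fields, and it is the identity on the orthogonal complement $V$
of this space. Let $Y$ be Killing and $Z=TY-Y$. Then $\nabla Z=fJ$, where
$J$ is the rotation by a right angle and $f=\frac12\curl Z$.

For $u,v\in V$ we have $K(u,v+Y)=K(u,v+TY)$. Take the part which is linear
in $v$. If $u$ and $v$ have disjoint supports, \eqref{eq_gauss} reduces it
to
$$
0=\langle Q\nabla_uu,Q\nabla_vZ\rangle=\int_M\nabla^2p(u,u)\,\mu,
\qquad\grad p=-Q\nabla_vZ.
$$
By Lemma~\ref{lem_detect}, $\nabla^2p=0$ outside $\supp v$. Fix $x\in M$
and a trace free $\Sigma\neq0$ at $x$, and let
$\Gamma=\Gamma_{x,\Sigma}$. Take $v=J\grad h$, where $h$ vanishes near $x$
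and is orthogonal to the curls of all Killing fields, so that $v\in V$.
Then $\Delta p=\div(f\grad h)$, and contracting $\nabla^2p(x)=0$ with
$\Sigma$ gives
$$
0=\int_M\Gamma\div(f\grad h)\,\mu=\int_Mh\,\grad f\cdot\grad\Gamma\,\mu.
$$
So on $M\setminus\{x\}$ the function $\grad f\cdot\grad\Gamma$ is the curl
of a Killing field, and is bounded. The leading term in \eqref{eq_green}
has nonzero derivative in every nonzero constant direction. Hence
$\grad f(x)=0$. Thus $f$ is constant, and it vanishes because its integral
does. So $Z$ is parallel.

In all dimensions $T-1$ now takes values in $\zoe$. Being orthogonal, $T$
preserves $\zoe$ and is the identity on $\zoe^\perp$. This is
(\ref{curv_ii}).
\end{proof}

The sign in Theorem~\ref{thm_curv} is invisible to $\cR$, but not to its
covariant derivative. We include a proof of this.

\begin{lemma}\label{lem_notsym}
The covariant derivative of $\cR$ does not vanish at $\id$.
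\end{lemma}

\begin{proof}
Otherwise it vanishes on all of $G$, by right invariance. Let $w\in\goe$.
Parallel transport along $t\mapsto\Fl^w_t$ is given by the linear equation
$$
\partial_tv=-P\nabla_wv=-\nabla_wv+Q\nabla_vw.
$$
Its solution operators are linear bijections of $\goe$ which preserve the
norm and $K$. By Theorem~\ref{thm_curv} they preserve $\|\nabla v\|$.
Hence for all $v\in\goe$
$$
\langle\nabla\nabla_wv,\nabla v\rangle
=\langle Q\nabla_vw,Q\nabla^*\nabla v\rangle.
$$
Insert a wave. By the Weitzenb\"ock formula $Q\nabla^*\nabla$ has order
zero on $\goe$, so the right hand side is bounded. Commuting derivatives
and using $\div w=0$, the left hand side is
$$
\lambda^2\int_M(\nabla_{\grad\theta}w\cdot\grad\theta)\,|a|^2\mu
+O(\lambda).
$$
So every $w\in\goe$ is a Killing field, which is absurd.
\end{proof}

We turn to the distance. The minimizing property in the next lemma is
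proved as in Brenier \cite{Br}.

\begin{lemma}\label{lem_short}
Let $s>n/2+2$. There is a ball $\cU^s$ around $0$ in $T_{\id}G^s$ which
$\exp$ maps diffeomorphically onto a neighborhood of $\id$ in $G^s$, such
that:
\begin{enumerate}
\item\label{short_i}
$u\in\cU^s$ is smooth if and only if $\exp u$ is smooth.
\item\label{short_ii}
For smooth $u\in\cU^s$ one has $\dist(\id,\exp u)=\|u\|$.
\item\label{short_iii}
For smooth $u\in\cU^s$ and $0\leq t\leq1$, the only $\chi\in G$ with
$\dist(\id,\chi)=t\|u\|$ and $\dist(\chi,\exp u)=(1-t)\|u\|$ is $\exp tu$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the inverse function theorem, the initial velocity
$\Log(\vph,\psi)\in T_\vph G^s$ of the short geodesic from $\vph$ to
$\psi$ is smooth on a neighborhood of $(\id,\id)$. Let $\exp u$ be smooth
and $w\in\goe$. By right invariance,
$u\circ\Fl^w_r=\Log(\Fl^w_r,(\exp u)\circ\Fl^w_r)$, which is a smooth
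curve in $H^s$. So all derivatives of $u$ along $w$ lie in $H^s$. Locally
$w$ can be any coordinate field of a volume preserving chart, so $u$ is
smooth. The converse is part of \cite{EM}.

Let $\gamma_t=\exp tu$ and let $p(t,\cdot)$ be its pressure, with mean
zero. If $\cU^s$ is small, then the velocity of $\gamma$ is uniformly
small and $p$ is small in $C^2$. Each particle path $t\mapsto\gamma_t(x)$
solves $\nabla_t\dot c=-\grad p$, the Euler--Lagrange equation of
$$
\mathcal A(c)=\int_0^1\tfrac12|\dot c|^2-p(t,c)\,dt.
$$
A minimizer of $\mathcal A$ with the same end points exists. It has small
action and solves the same equation, so its initial velocity is small. On
a fixed small ball in $T_xM$, the map from initial velocity to end point
is $C^1$-close to the exponential map of $M$, hence injective. So the
particle path is the unique minimizer.

For any path $\eta_t$ in $G$ from $\id$ to $\exp u$, the integral of
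$\mathcal A(\eta(x))$ over $x\in M$ is the energy of $\eta$, because
$\eta_t$ preserves $\mu$. This proves (\ref{short_ii}). If $\chi$ is as in
(\ref{short_iii}), there are such paths $\eta^k$ with $\eta^k_t=\chi$
whose energies tend to the minimum. Along a subsequence, $\eta^k(x)$ is a
minimizing sequence for $\mathcal A$ for almost every $x$. It then
converges uniformly to the unique minimizer, so $\chi=\gamma_t$.
\end{proof}

In particular $G$ is open in the group of all smooth volume preserving
diffeomorphisms, so it is a Baire space. Moreover $\dist$ is continuous,
and near the diagonal $\dist^2$ is the restriction of the smooth function
$\|\Log\|^2$ on $G^s\times G^s$. Thus the first variation formula holds
there, and so does the usual expansion
\begin{equation}\label{eq_exp}
\dist(\exp ru,\exp rv)^2=r^2\|u-v\|^2-\tfrac13r^4K(u,v)+O(r^5).
\end{equation}

\begin{lemma}\label{lem_baire}
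Let $X$ be a nonempty Baire space and let $f:X\to G$ be continuous for
$\dist$. For each $s>n/2+2$ there is a nonempty open subset of $X$ on
which $f$ is continuous as a map into $G^s$.
\end{lemma}

\begin{proof}
By \eqref{eq_l2}, $f$ is continuous into $L^2(M,\RR^k)$. Hence the sets on
which $\|f\|_{H^{s+1}}\leq j$, for $j=1,2,\dotsc$, are closed. They cover
$X$, so one of them has interior points. There $f$ is continuous into
$H^s$, by interpolation.
\end{proof}

The next lemma says that a minimizing curve cannot branch off a geodesic.
Its proof is the relative energy argument known from weak-strong
uniqueness, cf.\ \cite{BDS}.

\begin{lemma}\label{lem_branch}
Let $\gamma:[0,1]\to G$ be a smooth geodesic of speed $\ell$ and let
$0<\delta<1$. If $\chi\in G$ satisfies $\dist(\gamma_0,\chi)=\ell$ and
$\dist(\gamma_\delta,\chi)=(1-\delta)\ell$, then $\chi=\gamma_1$.
\end{lemma}

\begin{proof}
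Choose paths $\eta^k:[0,1]\to G$ which agree with $\gamma$ on
$[0,\delta]$, end at $\chi$, and have speed at most $\ell+1/k$. Let $w_k$
be the velocity of $\eta^k$ and $u$ that of $\gamma$. The energies of the
$\eta^k$ tend to the infimum $\ell^2/2$, so $\|w_k\|^2\to\ell^2$ in
$L^1(0,1)$.

For $\rho\in C_c^\infty(0,1)$, the energy of
$t\mapsto\Fl^{u_t}_{r\rho(t)}\circ\eta^k_t$ is at least $\ell^2/2$, and its
second derivative in $r$ is bounded for $|r|\leq1$, uniformly in $k$. So
its first derivative at $r=0$ tends to zero:
$$
\int_0^1\rho'\langle w_k,u\rangle
+\rho\,\langle w_k,\partial_tu+\nabla_{w_k}u\rangle\,dt\to0.
$$
Since $\partial_tu=-P\nabla_uu$ and $\langle u,\nabla_{w_k-u}u\rangle=0$,
the second product equals $\langle w_k-u,\nabla_{w_k-u}u\rangle$. Put
$e_k=\frac12\|w_k-u\|^2$. Then $e_k+\langle w_k,u\rangle\to\ell^2$ in
$L^1(0,1)$. Hence every weak* limit $e$ of the $e_k$ in $L^\infty(0,1)$
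satisfies $|\int\rho'e|\leq C\int|\rho|e$ for all $\rho$. So $e$ is
Lipschitz with $|e'|\leq Ce$. It vanishes on $[0,\delta]$, and therefore
everywhere.

Thus $\int_0^1\|w_k-u\|\,dt\to0$. As $u$ is Lipschitz and $\eta^k_t$
preserves $\mu$,
$$
\tfrac d{dt}\|\eta^k_t-\gamma_t\|_{L^2}
\leq\|w_k-u\|+C\|\eta^k_t-\gamma_t\|_{L^2}.
$$
Gronwall's inequality gives $\chi=\gamma_1$.
\end{proof}

\begin{definition}[Mean displacement]\label{def_mass}
Let $\tilde G$ be the universal covering of $G$. For $\vph\in\tilde G$,
represented by a path from $\id$ with velocity $u_t$, put
$$
m(\vph)=\int_0^1\pi u_t\,dt\in\zoe.
$$
For $Y\in\zoe$ let $\tau_Y=\Fl^Y_1$, an isometry of $M$. For an orthogonal
map $A$ of $\zoe$ define
$$
\Xi_A:\tilde G\to\tilde G,\qquad
\Xi_A(\vph)=\tau_{(A-1)m(\vph)}\circ\vph.
$$
\end{definition}

For $Y\in\zoe$, the number $\langle m(\vph),Y\rangle$ is obtained by
integrating the closed $1$-form dual to $Y$ along each particle path, and
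then over $M$. So $m$ is well defined, and near $\id$ it extends smoothly
to $G^s$. In the right trivialization its derivative is $\pi$. Parallel
fields commute with each other, so the derivative of $\Xi_A$ at $\vph$ is
$(\tau_{(A-1)m(\vph)})_*\circ(1-\pi+A\pi)$. Moreover
$m\circ\Xi_A=A\circ m$, whence $\Xi_A^{-1}=\Xi_{A^{-1}}$. So $\Xi_A$ is a
Riemannian isometry of $\tilde G$.

\begin{theorem}\label{thm_dist}
For an arbitrary bijection $\Phi:G_M\to G_N$ the following are equivalent:
\begin{enumerate}
\item\label{dist_i}
$\dist(\Phi(\vph),\Phi(\psi))=\dist(\vph,\psi)$ for all $\vph,\psi\in G_M$.
\item\label{dist_ii}
There are an isometry $\iota:M\to N$ and an orthogonal map $A$ of $\zoe_M$
such that
$$
\Phi(\vph)=\iota\circ\tau_{(A-1)m(\vph)}\circ\vph\circ\iota^{-1}
\circ\Phi(\id)
$$
for all $\vph\in G_M$, where $m(\vph)$ is computed along any path from
$\id$ to $\vph$.
\end{enumerate}
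\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm_dist}]
A map as in (\ref{dist_ii}) lifts to a Riemannian isometry of the
universal coverings. So $\Phi$ and $\Phi^{-1}$ preserve the lengths of
paths, which gives (\ref{dist_i}).

Assume (\ref{dist_i}) and fix $s$ large enough for both manifolds. By
Lemma~\ref{lem_baire}, $\Phi$ is continuous into $G_N^s$ near some
$\vph_0\in G_M$. We replace $\Phi$ by
$\vph\mapsto\Phi(\vph\circ\vph_0)\circ\Phi(\vph_0)^{-1}$. This does not
affect (\ref{dist_ii}), since right translation changes $m$ by a constant,
which can be absorbed in $\iota$. So we may assume that $\Phi(\id)=\id$
and that $\Phi$ is continuous into $G_N^s$ near $\id$.

\emph{Step 1: the derivative at the identity.}
For $u\in\goe_M$ near $0$, Lemma~\ref{lem_short} gives a smooth
$w\in\cU^s$ on $N$ with $\Phi(\exp u)=\exp w$, and
$\Phi(\exp tu)=\exp tw$ for $0\leq t\leq1$. Hence there is a positively
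homogeneous map $T:\goe_M\to\goe_N$ such that
\begin{equation}\label{eq_T}
\Phi(\exp u)=\exp Tu\qquad\text{for all $u$ near $0$.}
\end{equation}
By \eqref{eq_exp}, $\|Tu-Tv\|=\|u-v\|$ and $K(Tu,Tv)=K(u,v)$. Since $T0=0$,
the map $T$ preserves inner products and is therefore linear.

\emph{Step 2: $T$ is onto.}
This needs an argument, because nothing is known yet about the continuity
of $\Phi^{-1}$ at $\id$. Let $v\in\goe_N$ with $\|v\|=1$. On a short
interval $[0,t_0]$ the curve $c(t)=\Phi^{-1}(\exp tv)$ satisfies
$\dist(c(t),c(t'))=|t-t'|$. By Lemma~\ref{lem_baire} it is continuous into
$G_M^s$ on a subinterval. By Lemma~\ref{lem_short} there are
$0<t_1<t_2<t_0$ such that $c|_{[t_1,t_2]}$ is a short smooth geodesic. Let
$\chi=c(t_2)$ and let $u\in\goe_M$ be the velocity at $t_2$, so
$\|u\|=1$.

For $w\in\goe_M$ and small $r$ put $\psi_r=\exp rw$ and
$f(r)=\dist(\psi_r,\chi)$. By \eqref{eq_T},
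$f(r)=\dist(\exp rTw,\exp t_2v)$. So $f$ is differentiable, with
$f'(0)=-\langle Tw,v\rangle$. On the other hand, by right invariance,
$$
f(r)=\dist(\id,\chi\circ\psi_r^{-1})
\leq t_1+\dist(c(t_1),\chi\circ\psi_r^{-1}),
$$
with equality at $r=0$. The right hand side has derivative
$-\langle\chi_*w,u\rangle$ at $r=0$. Consequently
$$
\langle Tw,v\rangle=\langle\chi_*w,u\rangle=\langle w,u'\rangle
\qquad\text{for all $w\in\goe_M$,}
$$
where $u'\in\goe_M$ is obtained by pulling back the $1$-form dual to $u$
with $\chi$ and applying $P$. Since $\chi_*$ is a bijection of $\goe_M$,
we have $u'\neq0$. This shows that no nonzero element of $\goe_N$ is
orthogonal to $T\goe_M$. But $v-Tu'$ is orthogonal to $T\goe_M$. So
$v=Tu'$.

\emph{Step 3: $\Phi$ near the identity.}
By Theorem~\ref{thm_curv}, $T=\vep T_0$, where $T_0$ is the derivative at
$\id$ of the local Riemannian isometry
$$
\Xi:\tilde G_M\to G_N,\qquad
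\Xi(\vph)=\iota\circ\Xi_A(\vph)\circ\iota^{-1},
$$
for suitable $\iota$ and $A$. In particular $T$ is an isomorphism for
every Sobolev norm. For large $s'$, \eqref{eq_T} holds on the smooth
elements of an $H^{s'}$-ball. So near $\id$ the map $\Phi$ extends to the
local diffeomorphism $\exp\circ T\circ\exp^{-1}$ from $G_M^{s'}$ to
$G_N^{s'}$. By density this extension preserves $\|\Log\|^2$, and so it is
a Riemannian isometry. Thus both $T$ and $T_0$ preserve the covariant
derivative of $\cR$. This is a covariant tensor of order five, and it is
nonzero by Lemma~\ref{lem_notsym}. Hence $\vep=1$. Since $\Xi$ maps
geodesics to geodesics, \eqref{eq_T} shows that $\Phi=\Xi$ near $\id$.

\emph{Step 4: continuation.}
Regard $\Phi$ as a map on $\tilde G_M$ and let $O$ be the interior of the
set where $\Phi=\Xi$. Let $\vph\in O$, let $u\in\cU^s$ be smooth, and put
$\gamma_t=(\exp tu)\circ\vph$. The curve $\Xi\circ\gamma$ is a smooth
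geodesic of speed $\|u\|$. It agrees with $\Phi\circ\gamma$ on some
interval $[0,\delta]$. By (\ref{dist_i}) and Lemma~\ref{lem_short}, the
point $\Phi(\gamma_1)$ has distance $\|u\|$ from $\Xi(\gamma_0)$ and
$(1-\delta)\|u\|$ from $\Xi(\gamma_\delta)$. Lemma~\ref{lem_branch} gives
$\Phi(\gamma_1)=\Xi(\gamma_1)$.

So $O$ is stable under left multiplication by the open neighborhood
$\exp(\cU^s\cap\goe_M)$ of the identity. Since $\tilde G_M$ is connected,
$O=\tilde G_M$.
\end{proof}

\section{Final remarks}

The two theorems together give

\begin{corollary}
For closed, connected, oriented Riemannian manifolds $M$ and $N$ of
dimension at least two the following are equivalent:
\begin{enumerate}
\item
$M$ and $N$ are isometric.
\item
The metric spaces $(G_M,\dist)$ and $(G_N,\dist)$ are isometric.
\item
Some linear bijection $\goe_M\to\goe_N$ preserves the $L^2$-norm and the
curvature.
\end{enumerate}
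\end{corollary}

A nonzero parallel field has no zeros, and its dual $1$-form is harmonic.
So $\zoe=0$ whenever the Euler characteristic of $M$ is nonzero or its
first Betti number is zero.

\begin{corollary}
If $\zoe=0$, then every distance preserving bijection of $G$ is of the
form $\vph\mapsto\iota\circ\vph\circ\iota^{-1}\circ\psi$ with unique
$\iota\in\Isom(M)$ and $\psi\in G$. The isometry group of $(G,\dist)$ is
the semidirect product $G\rtimes\Isom(M)$.
\end{corollary}

\begin{remark}
Some hypothesis on $\zoe$ is needed. On a flat torus $\RR^n/\Lambda$ we
have $\zoe=\RR^n$, and $m$ takes values in $\Lambda$ on loops. Hence
$\Xi_A$ descends to an isometry of $G$ for every orthogonal $A$ preserving
$\Lambda$, for instance for $A=-1$. Its derivative at $\id$ is the
identity on $\zoe^\perp$. For $A\neq1$ it is therefore not a conjugation
by an isometry of the torus.
\end{remark}

\begin{remark}
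Near $\id$, the fixed point set of the reflection $\Xi_{-1}$ is $\{m=0\}$,
which is therefore totally geodesic. If every harmonic $1$-form is
parallel, this set is locally the group of exact volume preserving
diffeomorphisms. By \cite[Theorem~1]{HTV}, that is the only case in which
the exact group is totally geodesic. So whenever it is totally geodesic,
it is locally the fixed point set of an isometry.
\end{remark}

\begin{remark}
Multiplying lengths in $N$ by $c$ multiplies distances in $G_N$ by
$c^{1+\dim N/2}$. Hence Theorem~\ref{thm_dist} also describes all
bijections which multiply distances by a constant, with a homothety in
place of $\iota$. We have not treated manifolds with boundary. There,
sequences concentrating at the boundary would have to be taken into
account in Lemma~\ref{lem_symbol}.
\end{remark}

\end{document}
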